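\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bdry}{\partial}

\begin{document}

\title{The values of the flux of pseudo-Anosov homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a real number is the flux, along some curve, of a
homologically trivial pseudo-Anosov homeomorphism if and only if it is
algebraic. In large genus, the whole flux class and the trace field can
be prescribed together.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact oriented surface of genus $g$ whose boundary is
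empty or connected, and let $h$ be a pseudo-Anosov homeomorphism of $S$
which induces the identity on $H_1(S;\Z)$. The product of the two
transverse measures of $h$ is an invariant area form $\omega$, which we
scale to have total area $1$. The \emph{flux} $F_h(\gamma)$ along a
closed curve $\gamma$ is the area enclosed between $\gamma$ and
$h(\gamma)$. It is a real number when $S$ has boundary, and a real
number modulo $1$ when $S$ is closed.

When $S$ has boundary, nonzero flux prevents $h$ from being the first
return map of a Reeb flow \cite[Lemma 2.2]{CHL}. Colin, Honda and
Laudenbach proved that this obstruction does occur
\cite[Theorem 2.4]{CHL}. Their closed example has genus $5$ and flux
$\frac12$ along a suitable curve, and they mention an example of
Margalit with nonzero flux in genus $3$. This leaves the following
problem.

\begin{q}\label{q:values}
Which numbers, and which cohomology classes, are fluxes of
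pseudo-Anosov homeomorphisms?
\end{q}

Theorem~\ref{thm:main} answers this in terms of the \emph{trace field}
$K_h=\Q(\lambda+\lambda^{-1})$, where $\lambda$ is the stretch factor
of $h$. The flux always takes its values in $K_h$. Conversely, if
$K\subset\R$ is any number field of degree $d$ and $g\geq 210d^2$, then
every class in $H^1(S;K)$ is the flux of some $h$ with $K_h=K$. To
realize a single number of degree $d$, genus $210d$ is enough, and this
is optimal up to the constant. Theorem~\ref{thm:rational} realizes
every rational class on every closed surface of genus at least $3$.
Our examples also show that the flux is not proportional to the
hyperbolic area invariant of \cite[Section 4]{CHL}, which answers a
question asked there.

To prescribe the flux we must solve a second problem.

\begin{q}\label{q:fields}
Is every real number field the trace field of a pseudo-Anosov
homeomorphism?
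\end{q}

Pankau \cite{Pa} realized all totally real fields by Thurston's
construction. That construction, which is also the one used in
\cite{CHL}, produces no other fields \cite{HL}. The possible
\emph{degrees} of trace fields were found by Strenner \cite{St} and,
for the Torelli group, by Lanneau and Liechti \cite{LL}.
Theorem~\ref{thm:main} gives a positive answer to
Question~\ref{q:fields}. We know of no earlier proof of this, and of no
earlier example of irrational flux.

We use Penner's construction \cite{Pe} with separating curves, and we
compute the flux as the logarithmic derivative of the leading
eigenvalue of a twisted intersection matrix. Such matrices underlie
McMullen's Teichm\"uller polynomial \cite{Mc1}, and the idea of
obtaining a mean drift by differentiating a growth rate comes from the
thermodynamic formalism. The closest work in this direction is that of
Sun \cite{Su}, who showed that the minimum of the stretch factor on a
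fibered face can occur at an irrational point. We adjust eigenvalues by
attaching trees to a graph, a device used by Salez \cite{Sa} for
totally real algebraic integers. The new ingredient is a cycle in the
graph, which both produces the flux and allows complex embeddings.

\section{The flux}

\subsection{Flux and cyclic covers}

Put $\Gamma=\Z$ if $S$ is closed and $\Gamma=0$ otherwise. By
definition, $F_h(\gamma)=\int_C\omega\in\R/\Gamma$ for any $2$-chain
$C$ with $\bdry C=h(\gamma)-\gamma$. This gives a class
$F_h\in H^1(S;\R/\Gamma)$, and $F_{h^n}=nF_h$. See
\cite[Section 2]{CHL}, which also explains why the singular points
cause no difficulty.

Let $\gamma$ be an oriented nonseparating simple closed curve, and let
$\xi(z)=z\cdot\gamma$ for $z\in H_1(S)$. The infinite cyclic cover
$\hat S$ defined by $\xi$ is a union of copies $S_j$, $j\in\Z$, of $S$
cut along $\gamma$. We write $T$ for the deck transformation taking
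$S_j$ to $S_{j+1}$, and $\varphi$ for the function equal to $j$ on
$S_j$. Let $\hat h$ be a lift of $h$. If $\bdry S\neq\emptyset$, we
take the lift which preserves each component of $\bdry\hat S$. Since
$\hat h$ commutes with $T$, the function
$\delta=\varphi\circ\hat h-\varphi$ descends to a bounded function on
$S$. Its mean $\rho=\int_S\delta\,\omega$ is called the average drift
in \cite{BFRT}. The following lemma is classical.

\begin{lemma}\label{lemma:drift}
$F_h(\gamma)=\rho$ modulo $\Gamma$.
\end{lemma}

\begin{proof}
Let $\hat S_-=\{\varphi\leq0\}$. The chain $\hat h(\hat S_-)-\hat S_-$
has compact support, and its projection to $S$ has boundary
$h(\gamma)-\gamma$. After a change of variables by $\hat h$, its area
is the integral over $\hat S$ of
$\mathbf 1_{\{\varphi\leq0\}}-\mathbf 1_{\{\varphi+\delta\leq0\}}$. The
sum of this function over the fiber above a point $x\in S$ is
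$\delta(x)$.
\end{proof}

\subsection{The results}

The \emph{Johnson kernel} is the subgroup of the mapping class group
generated by Dehn twists about separating curves. It acts trivially on
$H_1(S;\Z)$.

\begin{thm}\label{thm:main}
Let $S$ be a compact oriented surface of genus $g$ with empty or
connected boundary.
\begin{enumerate}
\item If $h$ is pseudo-Anosov and $h_*=id$, then $F_h$ takes its values
in $K_h/\Gamma$. The degree of $K_h$ is at most $3g-3$ if $S$ is
closed, and at most $3g-2$ otherwise.
\item Let $K\subset\R$ be a number field of degree $d$. Let
$F\in H^1(S;K)$ be a class whose values span a $\Q$-vector space of
dimension at most $k$, where $k\geq1$. If $g\geq210kd$, then the
Johnson kernel contains infinitely many pairwise nonconjugate
pseudo-Anosov classes $h$ such that
$$K_h=K\quad\text{and}\quad F_h=F \text{ modulo }\Gamma.$$
\end{enumerate}
\end{thm}

One can always take $k=d$. The case $k=1$ gives:

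\begin{cor}
A real number is a value of the flux of a pseudo-Anosov homeomorphism
with $h_*=id$, on some such surface, if and only if it is algebraic. If
it has degree $d$, the least genus in which it occurs lies between
$d/3$ and $210d$. Every real number field of degree $d$ is a trace
field in every genus $g\geq210d$.
\end{cor}

For rational classes on closed surfaces we find the exact range of
genera.

\begin{thm}\label{thm:rational}
Let $S$ be closed. If $g\geq3$, every class in $H^1(S;\Q/\Z)$ is the
flux of a pseudo-Anosov homeomorphism with $h_*=id$. If $g=2$, all such
homeomorphisms have zero flux.
\end{thm}

\subsection{Trace fields}

Collapse $\bdry S$, if present, to a marked point, which we count among
the singularities. The invariant foliations define a singular flat
metric with area form $\omega$, in which the unstable foliation is
horizontal and the stable foliation is vertical. Since $h_*=id$, the
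foliations are not orientable. Their orientation double cover
$\tilde S$ is a translation surface, and $h$ lifts to an affine map
$\tilde h$ with derivative $D=\mathrm{diag}(\lambda,\lambda^{-1})$.

Let $\Lambda\subset\R^2$ be the $\Q$-span of the holonomy vectors of
closed curves in $\tilde S$. We use the following result of Kenyon and
Smillie \cite[Section 7]{KS}; see also \cite[Section 9]{Mc2}:
\emph{$\Lambda$ is a two-dimensional vector space over $K_h$.} As
$\Lambda$ is the same for $h$ and $h^n$, and $K_{h^n}\subset K_h$, it
follows that $K_{h^n}=K_h$ for $n\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Choose $n\geq1$ so that $\tilde h^n$ fixes the preimages of the
singularities. If a saddle connection has holonomy $v$, then
$(D^n-1)v\in\Lambda$. The map $D^n-1$ is injective and preserves the
finite-dimensional $\Q$-vector space $\Lambda$, so $v\in\Lambda$.

Plane polygons with vertices in $\Lambda$ have signed areas in a single
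line $K_h\cdot t$, where $t$ is the determinant of a $K_h$-basis of
$\Lambda$. Triangulate the collapsed surface by saddle connections. The
areas of the triangles add up to $1$, so this line is $K_h$ itself.

Represent a homology class by an edge path $\gamma$. The image under
$h$ of an edge is a saddle connection. Develop into the plane the strip
of triangles which it crosses. This shows that it is homotopic to an
edge path across a polygon with vertices in $\Lambda$. Hence
$h(\gamma)-\gamma$ is the boundary of a sum of such polygons and of an
integral combination of triangles, and its area lies in $K_h$.
Collapsing the boundary changes the flux only by reduction modulo $\Z$,
so the first assertion holds in both cases.

The space $\Lambda$ is a quotient of the anti-invariant part of
$H_1(\tilde S;\Q)$. That part has dimension $2g-2+o$, where $o$ is the
number of singularities with an odd number of prongs. The
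Euler--Poincar\'e formula gives $o\leq4g-4$ in the closed case, and
$o\leq4g-2$ when one singularity may have a single prong. The bounds on
the degree follow.
\end{proof}

\subsection{Products of separating twists}

Let $A$ and $B$ be multicurves in minimal position which fill $S$.
Choose a total order on the curves of $A\cup B$ and a positive integer
$n_c$ for each curve $c$. Let $\tau_c$ denote the positive Dehn twist
about $c$. We consider the product, written from left to right in
increasing order, of the $\tau_c^{n_c}$ for $c\in A$ and the
$\tau_c^{-n_c}$ for $c\in B$.

Suppose that all the curves are separating. Given $\gamma$, choose a
closed lift $\hat c\subset\hat S$ of each $c$. For $s\in\R$, define a
matrix $\Omega(s)$ with zero diagonal by
$$\Omega_{cc'}(s)=\sum_{j\in\Z}e^{sj}\,\#(\hat c\cap T^j\hat c')
\qquad(c\neq c').$$
Let $Q_c(s)=\mathrm{Id}+n_cD_c\Omega(s)$, where $D_c$ is the projection
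onto the coordinate $c$. Let $M(s)$ be the product of the $Q_c(s)$,
written in decreasing order.

Penner's theorem \cite{Pe,Fa}, in the form given in
\cite[Section 2]{St}, states that \emph{the product of twists is
represented by a pseudo-Anosov homeomorphism $h$, that $M(0)$ is
primitive, and that its Perron--Frobenius eigenvalue is the stretch
factor $\lambda$ of $h$.} The order convention does not affect this
eigenvalue, since $\Omega Q_c=Q_c^{\,t}\Omega$ at $s=0$. Every $M(s)$
is then primitive, and its Perron--Frobenius eigenvalue $\lambda(s)$ is
a smooth function of $s$.

\begin{lemma}\label{lemma:derivative}
$F_h(\gamma)=\lambda'(0)/\lambda(0)$ modulo $\Gamma$.
\end{lemma}

\begin{proof}
Let $\hat h$ be the lift of $h$ which is isotopic to the product of the
lifted twists. It is an allowed lift in Lemma~\ref{lemma:drift}. We
will prove that
\begin{equation}\label{eq:ineq}
\lambda(s)\geq\lambda e^{s\rho}\quad\text{for all }s.
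\end{equation}
Equality holds at $s=0$, so the two sides have the same derivative
there, and the lemma follows.

For a simple closed curve $z\subset\hat S$, let $I(z)$ be the row
vector with entries $I(z)_c=\sum_je^{sj}\,i(z,T^j\hat c)$. The lift of
$\tau_c^{\pm n_c}$ adds to $z$ exactly $n_c$ turns around a lift of $c$
at each crossing with that lift. The image of $z$ therefore has vector
at most $I(z)Q_c(s)$, entry by entry. Fixing one curve $c$, we obtain
\begin{equation}\label{eq:upper}
I(\hat h^n\hat c)_c\leq C\lambda(s)^n.
\end{equation}
Here and below, $C$ is a positive constant independent of $n$.

For the lower bound we use flat geodesics. The metric completion of the
universal cover of the interior of $S$ is CAT(0). Two axes which cross
transversally at a regular point thus meet nowhere else, and are linked
at infinity. It follows that each such crossing of two closed geodesics
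contributes to their geometric intersection number (cf.\ \cite{DLR}).

Let $J$ be a compact segment, free of singularities, in a geodesic
representative of $c$. It is neither horizontal nor vertical, since the
foliations have no closed leaves or saddle connections. Put
$\delta_n=\varphi\circ\hat h^n-\varphi$. The map $h$ is ergodic for
$\omega$ \cite[Expos\'e 10]{FLP}, so $\delta_n/n\to\rho$ almost
everywhere. If $x$ and $x'$ lie on one stable leaf, then
$\delta_n(x)-\delta_n(x')$ is bounded. By Fubini's theorem, the
convergence holds almost everywhere on $J$. Fix $\epsilon>0$. For large
$n$, the inequality $|\delta_n-n\rho|\leq\epsilon n$ holds on at least
half of $J$; call these points good.

The segment $h^n(J)$ has length at least $\lambda^n/C$, and its slope
tends to $0$. The horizontal foliation is minimal and has no saddle
connections. By compactness, there is an $L$ such that, for large $n$,
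every subsegment of $h^n(J)$ of length $L$ crosses $J$ transversally.
Cut $h^n(J)$ into subsegments of length $L$ and one remainder. At least
$\lambda^n/C$ of them contain the image of a good point. Let $\hat J$
be the lift of $J$ to the geodesic representing $\hat c$. Each of these
subsegments gives a crossing of $\hat h^n(\hat J)$ with some
$T^j\hat J$, where $|j-n\rho|\leq\epsilon n+C$. Hence
$$I(\hat h^n\hat c)_c\geq C^{-1}\lambda^ne^{n(s\rho-|s|\epsilon)}.$$
Compare this with \eqref{eq:upper}, and let $n\to\infty$ and then
$\epsilon\to0$. This proves \eqref{eq:ineq}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(2)}

We first realize weighted graphs by systems of separating curves. We
then prepare the number field, and finally choose a graph whose
eigenvalue equation can be solved exactly.

\subsection{The curves}

Let $\alpha,\beta$ be transverse separating curves on a closed surface.
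Let $D$ be a disk which they meet in two disjoint arcs, one from each
curve. For $x\in\alpha\cap\beta$, let $\ell_x$ be the homology class of
a loop which goes from $D$ to $x$ along $\alpha$ and returns along
$\beta$. It is well defined because both curves are nullhomologous.

\begin{lemma}\label{lemma:piece}
For each $g'\geq2$ there is an integer $N_{g'}\geq1$ with the following
property. For every positive multiple $X$ of $N_{g'}$, the closed
surface of genus $g'$ carries a triple $(\alpha,\beta,D)$ as above,
such that $\alpha$ and $\beta$ are in minimal position, fill the
surface, meet $X$ times, and satisfy $\sum_x\ell_x=0$.
\end{lemma}

\begin{proof}
Choose separating curves $\alpha$ and $c$ which fill and are in minimal
position. (Take for $c$ the image of $\alpha$ under a high power of a
pseudo-Anosov map.) Let $x_1,\dots,x_r$ be their crossings. Put
$N_{g'}=r^2$ and write $X=tr^2$. Let $\beta$ be the image of a parallel
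copy of $\alpha$ under $\tau_c^t$, supported in a thin annulus about
$c$. Place $D$ outside this annulus, across the two parallel strands.

In the annulus, each of the $r$ arcs of $\beta$ crosses each of the $r$
arcs of $\alpha$ exactly $t$ times. Since $i(\alpha,\beta)=tr^2$
\cite[Proposition 3.2]{FM}, the position is minimal. A curve disjoint
from $\alpha$ and $\beta$ has zero intersection number with $c$
\cite[Proposition 3.4]{FM}, so $\alpha$ and $\beta$ fill.

Let $z_i$ be a path which follows $\alpha$ from $D$ to $x_i$ and then
follows $c$ to $x_1$. As $c$ is nullhomologous, a crossing of the
$i$-th arc of $\alpha$ with the $j$-th arc of $\beta$ has class
$[z_i-z_j]$. The sum over all ordered pairs $(i,j)$ is zero.
\end{proof}

From now on $g$ is fixed and $N=N_2N_3\cdots N_g$.

\begin{lemma}\label{lemma:graph}
Let $\G$ be a connected bipartite graph with $E\geq2$ edges and no
multiple edges. Suppose that $\G$ is embedded in a closed oriented
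surface $\Sigma$ of genus $k$, that its complementary regions are
disks, and that $g\geq k+2E$. Give each edge $cc'$ a weight $X_{cc'}$
which is a positive multiple of $N$, and put $X_{cc'}=0$ for
nonadjacent vertices.

Then there are a connected sum $S=\Sigma\,\#\,\Sigma'$ of genus $g$ and
filling multicurves $A,B$ of separating curves, indexed by the two
classes of vertices of $\G$, with the following property. For each
$\gamma$,
\begin{equation}\label{eq:omega}
\Omega_{cc'}(s)=X_{cc'}\,e^{s\xi(cc')}+O(s^2),
\end{equation}
where $\xi(cc')=-\xi(c'c)$ is a cochain on $\G$ whose sum along any
cycle $z$ is $\xi(z)$, with $[z]\in H_1(\Sigma)\subset H_1(S)$. The
same holds on the surface with one boundary component.
\end{lemma}

\begin{proof}
For each vertex $c$, take a thin disk neighborhood $N_c$ of the
half-edges at $c$, stopping a little short of their midpoints. Around
the midpoint of each edge $e=ab$, with $a\in A$ and $b\in B$, take a
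small disk $\Delta_e$ which meets each of $N_a$ and $N_b$ in a
half-disk. All these disks together form a regular neighborhood of
$\G$.

Lemma~\ref{lemma:piece} provides surfaces $(S_e,\alpha_e,\beta_e,D_e)$
with $X_e$ crossings. We take them all of genus $2$ except one, whose
genus is chosen so that the total is $g-k$. Replace $\Delta_e$ by
$S_e-D_e$, joining $\alpha_e$ to $\bdry N_a$ and $\beta_e$ to
$\bdry N_b$. Each $\bdry N_c$ becomes a simple closed curve, which we
call $c$. It is nullhomologous, and it meets $c'$ exactly $X_{cc'}$
times.

We check the complementary regions. The two arcs cut $D_e$ into three
parts. These lie in three different faces of $\alpha_e\cup\beta_e$,
because both curves separate. Each of the two outer faces loses a
half-disk and keeps its corners, of which there are at least four. It
is glued along one arc to the disk $N_a-\bigcup\Delta_{e'}$ or
$N_b-\bigcup\Delta_{e'}$. The middle face is cut into two disks, each
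with at least one corner, since the cut joins a side in $\alpha_e$ to a
side in $\beta_e$. Each of these is glued along one arc to the disk
coming from a face of $\G$, and such a face has at least four sides.
The other faces of $S_e$ are unchanged. Thus every complementary region
of $A\cup B$ is a disk with at least four corners, so $A$ and $B$ are
in minimal position and fill. No two curves of $A$ are parallel: the
region between them contains one side of some $\alpha_e$, and so has
positive genus. The same applies to $B$.

Choose a lift to $\hat S$ of each disk $N_c-\bigcup\Delta_e$. It
determines a lift $\hat c$, because the $\alpha_e$ and $\beta_e$ are
nullhomologous. Push the edge $ab$ onto $\bdry\Delta_e$ near its
midpoint, and lift it starting at the chosen disk over $a$. It ends at
the translate by some $T^j$ of the chosen disk over $b$; define
$\xi(ab)=j$. A crossing $x\in a\cap b$ then contributes
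$e^{s(\xi(ab)+\xi(\ell_x))}$ to $\Omega_{ab}(s)$. Since
$\sum_x\ell_x=0$, we obtain \eqref{eq:omega}.

For a surface with boundary, remove an open disk from one face.
\end{proof}

\subsection{The number field}

Let $\eta>0$ generate $K$, and let $t_1,\dots,t_{2d}$ be distinct
rational numbers in $(0,\eta)$. We call a rational function
\emph{admissible} if it has the form
\begin{equation}\label{eq:admissible}
w(x)=\Bigl(1-\sum_{i=1}^{2d}\frac{\nu_i}{x-t_i}\Bigr)^{-1},
\qquad\nu_i\in\Q_{>0},\qquad\sum_{i=1}^{2d}\frac{\nu_i}{\eta-t_i}<1.
\end{equation}
Such a function is positive and decreasing near $\eta$.

Let $P$ be the minimal polynomial of $\eta$ and let $\A=\Q[x]/(P^2)$. A
function in $\Q(x)$ which is regular at $\eta$ has a class in $\A$,
which records its value and its derivative at $\eta$. We write $\equiv$
for equality in $\A$. We give $\A$ and $K$ the topologies induced by
$\A\otimes\R$ and $K\otimes\R$.

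A nonzero combination of the $1/(x-t_i)$ has a numerator of degree less
than $2d$, which cannot be divisible by $P^2$. These functions
therefore form a basis of $\A$. Consequently \emph{the classes of
admissible functions form an open subset of $\A$}, and their values at
$\eta$ form an open subset $V$ of $K$.

\begin{lemma}\label{lemma:field}
One can choose $\eta$ and the $t_i$ so that $V$ contains both $v$ and
$\eta/v^2$, for some $v$.
\end{lemma}

\begin{proof}
Write $K\otimes\R=\R\times K_1\times\dots\times K_r$, where the first
factor is the given embedding, each $K_j$ is $\R$ or $\C$, and
$r\leq d-1$. For $\epsilon\geq0$, let $\eta^\epsilon$ be the point with
first coordinate $d+1$, whose coordinate in $K_j$ is $j$ if $K_j=\R$
and $j+i\epsilon$ if $K_j=\C$.

For $\eta$ near $\eta^0$, define a cube root $\pi(\eta)$ of $\eta$ by
taking principal cube roots in all factors and then multiplying each
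complex coordinate by $e^{-2\pi i/3}$. Put
$\psi(\eta)=1-\pi(\eta)^{-1}$. The first coordinate of $\psi(\eta^0)$
is positive, and its complex coordinates have negative imaginary parts.

For an integer $L\geq1$, consider the $2r+1$ vectors
$$\frac1{\eta^\epsilon-\frac12},\qquad
\frac{\epsilon}{\eta^\epsilon-(j\pm L\epsilon)}\quad(1\leq j\leq r).$$
As $\epsilon\to0$, the first tends to a vector with real coordinates
and positive first coordinate. The others tend to vectors supported in
$K_j$, where they equal $\mp1/L$ if $K_j=\R$ and $1/(i\mp L)$ if
$K_j=\C$. The limits span $K\otimes\R$. The open sector generated by
the two numbers $1/(i\mp L)$ exhausts the lower half-plane as
$L\to\infty$. So, for large $L$, the vector $\psi(\eta^0)$ is a
combination of the limits with strictly positive coefficients.

Being a strictly positive combination of a spanning family is an open
condition. Fix such an $L$, then a small rational $\epsilon>0$, then
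$\eta\in K$ very close to $\eta^\epsilon$. The conjugates of $\eta$ are
distinct, so $\eta$ generates $K$. Moreover, $\psi(\eta)$ is a strictly
positive combination of the spanning vectors $1/(\eta-t)$, where $t$
runs over $\frac12$ and the $j\pm L\epsilon$. This remains true when we
add further rational points $t\in(0,\eta)$ to reach a total of $2d$.

Let $W$ be the set of invertible $v\in K\otimes\R$, with positive first
coordinate, such that $1-v^{-1}$ is a strictly positive combination of
the $1/(\eta-t_i)$. It is open and contains $\pi(\eta)$. We have
$W\cap K=V$, because a rational linear system with a strictly positive
real solution has a strictly positive rational one. Take $v\in K$ close
to $\pi(\eta)$. Then $\eta/v^2$ is also close to $\pi(\eta)$, so both
lie in $V$.
\end{proof}

We fix this choice of $\eta$ and $t_i$ for the rest of the section.

\subsection{Trees}

Consider a weighted graph as in Lemma~\ref{lemma:graph}, with an order
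on its vertices and exponents $n_c$. Dropping the error term in
\eqref{eq:omega} changes neither $\lambda(0)$ nor $\lambda'(0)$, so we
drop it. For $\lambda>1$ put
$$\sigma=\lambda^{1/2}-\lambda^{-1/2},\qquad
y=\sigma^2=\lambda+\lambda^{-1}-2.$$
The matrix $M(s)$ modifies each coordinate of a column vector once, in
increasing order. Hence $M(s)v=\lambda v$ is equivalent to the system
\begin{equation}\label{eq:eigen}
\frac{\sigma v_c}{n_c}=\sum_{c'}\lambda^{\pm1/2}X_{cc'}\,
e^{s\xi(cc')}\,v_{c'},
\end{equation}
where the sign is $+$ if $c'<c$ and $-$ if $c'>c$.

Suppose that $c'$ is a leaf attached to $c$. Its equation expresses
$v_{c'}$ as a positive multiple of $v_c$. Substituting this into the
equation of $c$ has the effect of deleting $c'$ and replacing
\begin{equation}\label{eq:leaf}
\frac1{n_c}\quad\text{by}\quad\frac1{n_c}-\frac{X_{cc'}^2n_{c'}}{y}.
\end{equation}
The result depends neither on $s$ nor on the order.

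\begin{lemma}\label{lemma:tree}
Let $w$ be admissible and let $R$ be a sufficiently divisible positive
integer. To a vertex $c$ with $n_c=1$ one can attach a tree with $4d$
edges, with weights divisible by $N$, such that the following holds for
$y$ near $R\eta$. Eliminating the tree from \eqref{eq:eigen} replaces
$n_c$ by $w(y/R)$, and the eliminated coordinates are positive
multiples of $v_c$.
\end{lemma}

\begin{proof}
Write $w$ as in \eqref{eq:admissible}, and choose a positive integer
$L$ such that all the $L^2t_i/\nu_i$ are integers. Attach $2d$ paths
$c\,c_i\,c_i'$ with
$$X_{cc_i}=NL,\qquad X_{c_ic_i'}=N,\qquad
n_{c_i}=\frac{R\nu_i}{N^2L^2},\qquad n_{c_i'}=\frac{L^2t_i}{\nu_i}.$$
By \eqref{eq:leaf}, eliminating $c_i'$ replaces $n_{c_i}$ by
$n_{c_i}y/(y-Rt_i)$, which is positive. Eliminating the $c_i$ then
replaces $1/n_c$ by $1-\sum_iR\nu_i/(y-Rt_i)$.
\end{proof}

We will say that such a vertex \emph{carries} $w$.

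\subsection{The example}

Put $\kappa=2k+1$, and let $\Sigma$ be the surface of genus $k$
obtained by identifying opposite sides of a $2\kappa$-gon. The boundary
of the polygon becomes a graph with two vertices $b_1,b_2$ and $\kappa$
edges $\theta_0,\dots,\theta_{2k}$, oriented from $b_1$ to $b_2$. The
cycles $\theta_j-\theta_0$, $j\geq1$, form a basis of $H_1(\Sigma;\Z)$.
Let $\bar\theta=\frac1\kappa\sum_j\theta_j$.

Write $F(\gamma)=f\cdot\gamma$ with $f\in H_1(S;K)$. By hypothesis, $f$
is a $K$-linear combination of $k$ integral classes. Any $k$ integral
classes lie in the span of the first $k$ pairs of some symplectic
basis. To see this, split off a symplectic pair whose span contains the
first class, project the other classes to the orthogonal complement,
and repeat. Every change of symplectic basis is induced by a
homeomorphism. We may therefore regard $f$ as a fixed element of
$H_1(\Sigma;K)$, and it suffices to realize it on any connected sum
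$\Sigma\,\#\,\Sigma'$ of genus $g$.

We make the following choices, in this order.

\begin{enumerate}
\item By Lemma~\ref{lemma:field}, choose an admissible $p$ with
$\eta/p(\eta)^2\in V$.

\item Let $u_0$ be a large multiple of $N$, and put $q=\kappa u_0^2$
and $\Phi=p(2+qp)$. As $q\to\infty$, the number $q\eta/\Phi(\eta)$
tends to $\eta/p(\eta)^2$ in $K\otimes\R$. So there is an admissible
$w$ with
\begin{equation}\label{eq:root}
w(\eta)\Phi(\eta)=q\eta.
\end{equation}
Put $\Delta=\eta\bigl(1-(w\Phi)'(\eta)/q\bigr)\in K$. It is positive,
because $w$ and $\Phi$ are positive and decreasing near $\eta$.

\item Choose $\mu_0,\dots,\mu_{2k}\in\A$ such that
\begin{equation}\label{eq:mu}
\sum_j\mu_j\equiv-\frac{2qp}{\Phi},\qquad
\sum_j\mu_j(\eta)\,(\theta_j-\bar\theta)=\frac{\Delta}{q\,p(\eta)^2}\,f.
\end{equation}
This is possible because the map
$(z_j)\mapsto\bigl(\sum z_j,\sum z_j(\theta_j-\bar\theta)\bigr)$ is an
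isomorphism from $K^\kappa$ to $K\oplus H_1(\Sigma;K)$. We solve over
$K$, and lift the solution to $\A$ with the prescribed sum.

\item Let $u$ be a large multiple of $N$. By openness, there are
admissible functions $w_j$ with $w_j\equiv w+\mu_j/u^2$.

\item Let $R$ be large, and divisible enough that
Lemma~\ref{lemma:tree} applies to $p$, $w$ and all the $w_j$. We also
require $R/(\kappa q)-u^2$ to be a positive multiple of $N^2$. By
Lagrange's theorem, this number is a sum of at most four squares of
positive multiples of $N$.
\end{enumerate}

To build $\G$, replace each $\theta_j$ by at most six parallel paths
$b_1\,a\,b_2$. The two edges of such a path have the same weight $X_a$.
The middle vertices along $\theta_j$ are:
\begin{itemize}
\item one \emph{late} vertex, with $X_a=u_0$;
\item one \emph{early} vertex carrying $w_j$, with $X_a=u$;
\item at most four \emph{early} vertices carrying $w$, with
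$\sum X_a^2=R/(\kappa q)-u^2$.
\end{itemize}
The vertices $b_1$ and $b_2$ both carry $p$. All the vertices just
listed have exponent $1$, and we order them so that
$$\text{early vertices}\ <\ b_1\ <\ \text{late vertices}\ <\ b_2.$$
The trees are drawn inside the faces, and their remaining vertices come
last in any order.

The graph $\G$ is bipartite, has no multiple edges, and its faces are
disks. Its number of edges satisfies
$$E\leq12\kappa+4d(5\kappa+2)\leq104kd,$$
so $k+2E\leq209kd\leq g$. Lemma~\ref{lemma:graph} and Penner's theorem
now give a pseudo-Anosov homeomorphism $h$ in the Johnson kernel.

\begin{lemma}\label{lemma:compute}
The stretch factor of $h$ satisfies $\lambda+\lambda^{-1}=R\eta+2$, and
$F_h=F/R$ modulo $\Gamma$.
\end{lemma}

\begin{proof}
Fix $\gamma$. All the paths from $b_1$ to $b_2$ parallel to $\theta_j$
have the same $\xi$-value, which we call $\xi_j$. Let $\bar\xi$ be the
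average of the $\xi_j$. Admissible functions will be evaluated at
$x=y/R$. Put
\begin{equation}\label{eq:mj}
m_j=\Bigl(\frac R{\kappa q}-u^2\Bigr)w+u^2w_j
\equiv\frac R{\kappa q}\,w+\mu_j,\qquad m=\sum_jm_j,
\end{equation}
and
$$\mathbf m(s)=\sum_jm_je^{s\xi_j},\qquad
\mathbf q(s)=\frac q\kappa\sum_je^{s\xi_j}.$$

Take $y$ near $R\eta$ and eliminate the trees from \eqref{eq:eigen}.
Write $v_1,v_2$ for the coordinates at $b_1,b_2$. An early vertex $a$
carrying $w_a$ and a late vertex $a$ satisfy, respectively,
\begin{align*}
\sigma v_a&=w_aX_a\lambda^{-1/2}
\bigl(e^{s\xi(ab_1)}v_1+e^{s\xi(ab_2)}v_2\bigr),\\
\sigma v_a&=X_a\bigl(\lambda^{1/2}e^{s\xi(ab_1)}v_1
+\lambda^{-1/2}e^{s\xi(ab_2)}v_2\bigr).
\end{align*}
Substituting into the equations of $b_1$ and $b_2$, we get
\begin{equation}\label{eq:two}
\begin{aligned}
(y/p-m-q)\,v_1&=\bigl(\mathbf m(s)+\lambda^{-1}\mathbf q(s)\bigr)v_2,\\
(y/p-m-q)\,v_2&=\bigl(\mathbf m(-s)+\lambda\,\mathbf q(-s)\bigr)v_1.
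\end{aligned}
\end{equation}
The determinant of this system is
$$H=(y/p-m-q)^2-\bigl(\mathbf m(s)+\lambda^{-1}\mathbf q(s)\bigr)
\bigl(\mathbf m(-s)+\lambda\,\mathbf q(-s)\bigr).$$
Using $\lambda+\lambda^{-1}=y+2$, we find
\begin{align}
H|_{s=0}&=\frac y{p^2}\,\Psi,\quad\text{where }\Psi=y-m\Phi-2qp,
\label{eq:H0}\\
\frac{\bdry H}{\bdry s}\Big|_{s=0}&=-(\lambda-\lambda^{-1})\,q
\sum_jm_j(\xi_j-\bar\xi).\label{eq:H1}
\end{align}
By \eqref{eq:mj} and \eqref{eq:mu}, we have $m\equiv Rw/q-2qp/\Phi$.
As a function of $x$, therefore,
$$\Psi\equiv R\,(x-w\Phi/q).$$
Together with \eqref{eq:root}, this shows that at $y=R\eta$
\begin{equation}\label{eq:Psi}
\Psi=0\qquad\text{and}\qquad y\,\frac{d\Psi}{dy}=R\Delta.
\end{equation}

The equality $\Psi=0$ gives $y/p-m-q=m+q+pmq>0$. So for $s=0$ and
$y=R\eta$ the system \eqref{eq:two} has a positive solution, and it
extends to a positive eigenvector of $M(0)$. The corresponding
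$\lambda>1$ is thus the Perron--Frobenius eigenvalue. This proves the
first assertion.

For small $s$ the elimination remains valid at $\lambda=\lambda(s)$, so
$H$ vanishes there. Differentiate this identity at $s=0$. We have
$dy/ds=(\lambda-\lambda^{-1})\lambda'(0)/\lambda(0)$, so
\eqref{eq:H0}, \eqref{eq:H1} and \eqref{eq:Psi} give
$$\frac{R\Delta}{p(\eta)^2}\cdot\frac{\lambda'(0)}{\lambda(0)}
=q\sum_jm_j(\eta)(\xi_j-\bar\xi).$$
The term $Rw/(\kappa q)$ in \eqref{eq:mj} is independent of $j$ and
drops out of the sum. By \eqref{eq:mu}, the right-hand side equals
$\Delta\,\xi(f)/p(\eta)^2$. Hence
$\lambda'(0)/\lambda(0)=F(\gamma)/R$. Lemma~\ref{lemma:derivative} now
gives the second assertion, since nonseparating curves generate
$H_1(S;\Z)$.
\end{proof}

The homeomorphism $h^R$ has flux $F$ modulo $\Gamma$, and its trace
field is $K_h=\Q(R\eta)=K$. Its stretch factor tends to infinity with
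$R$, so we obtain infinitely many conjugacy classes.
Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:rational}}

For $g\geq3$ we follow the method of \cite[Section 3]{CHL}, in which
the two curves of a bounding pair lie in different multicurves. The
additions are an unbalanced configuration of curves and a variable
cylinder width.

Let $a,b$ be a bounding pair. It cuts $S$ into surfaces
$\Sigma_1,\Sigma_2$ of positive genus.

\begin{lemma}
There are separating curves $a'$, disjoint from $a$, and $b'$, disjoint
from $b$, such that $a\cup a'$ and $b\cup b'$ are in minimal position
and fill $S$, and such that the numbers
$Y_i=\#(a'\cap b'\cap\Sigma_i)$ satisfy $Y_1\neq Y_2$.
\end{lemma}

\begin{proof}
The surface $S-a$ has genus at least $2$, so it contains a one-holed
torus whose boundary $a'$ meets $b$ essentially. Choose $b'$ in the
same way. In $\Sigma_i$, the curve $a'$ consists of essential arcs with
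ends on $b$, and $b'$ consists of essential arcs with ends on $a$.
Apply to $a'$ the $n_i$-th power of a pseudo-Anosov map supported in
$\Sigma_i$, for $i=1,2$, and put the arcs in minimal position. For
large $n_i$ the two arc systems fill $\Sigma_i$. The number $Y_i$
depends only on $n_i$ and tends to infinity with it, so we can arrange
$Y_1\neq Y_2$. All the complementary regions are then disks, and none
is a bigon.
\end{proof}

Put $X_1=i(a,b')$, $X_2=i(a',b)$ and $Y=Y_1+Y_2$, and let $z$ be a
positive integer. Following Thurston \cite[Expos\'e 13]{FLP}, build a
flat metric with one rectangle at each crossing. We give the horizontal
cylinders about $a,a'$ the heights $1/X_1$ and $1$, and the vertical
cylinders about $b,b'$ the widths $z/X_2$ and $1$. The four
circumferences are then $X_1$, $z+Y$, $X_2$ and $1+Y$. The total area
is $Z=1+z+Y$, and the area of $\Sigma_1$, bounded by the core curves,
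is
$$\tfrac12(1+z)+Y_1=\tfrac12(Z+Y_1-Y_2).$$
Define integers
$$n=2z(z+Y)(1+Y),\qquad n'=\frac{nX_1^2}{z+Y},\qquad
n''=\frac{nX_2^2}{z(1+Y)}.$$
The map $h=\tau_a^n\tau_{a'}^{n'}\tau_b^{-n}\tau_{b'}^{-n''}$ is
affine, with derivative
$$\begin{pmatrix}1&nX_1^2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\nX_2^2/z&1\end{pmatrix}.$$
Thus $h$ is pseudo-Anosov and $\omega$ is the flat area divided by $Z$.
We have $h_*=id$, since $a',b'$ separate and $a,b$ are homologous.

An affine twist $\tau_c^m$ on a cylinder with core $c$ preserves area.
For any cycle $\gamma$, the cycle
$\tau_c^m(\gamma)-\gamma\mp m(\gamma\cdot c)c$ bounds a chain of zero
area. Indeed, we may homotope $\gamma$ to cross the cylinder
perpendicularly, and the claim then follows from the symmetry of the
cylinder about its core. The separating curves contribute nothing, so
$$F_h(\gamma)=\pm(\gamma\cdot a)\,\frac n2\cdot\frac{Z+Y_1-Y_2}{Z}
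\quad\text{modulo }\Z.$$
Modulo $Z$, the integer $n/2$ is congruent to $(1+Y)^2$. Given an
integer $M\geq1$, choose $z$ so that $Z=M(1+Y)^2|Y_1-Y_2|$. Then
$F_h(\gamma)=\pm(\gamma\cdot a)/M$ modulo $\Z$. Every rational class is
a rational multiple of a primitive integral class, and the mapping
class group is transitive on primitive classes. So conjugates of
nonzero powers of these maps realize all of $H^1(S;\Q/\Z)$.

Now let $g=2$. The hyperelliptic class is central, so it is represented
by an affine involution $\iota$ which commutes with $h$ and preserves
$\omega$. The action of $h$ on the six fixed points of $\iota$ is
determined by its action on $H_1(S;\Z/2)$, and is therefore trivial.
Choose lifts $\hat h$ and $\hat\iota$ to $\hat S$ which fix a common
point. They commute. Since $\iota_*=-id$, the function
$\varphi\circ\hat\iota+\varphi$ descends to a bounded function $\psi$
on $S$, and
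$$\delta\circ\iota=-\delta+\psi\circ h-\psi.$$
Integrating gives $\rho=-\rho$. By Lemma~\ref{lemma:drift}, the flux
vanishes.\qed

\section{Two questions}

For $h$ in the Torelli group, let $G_{[h]}(\gamma)$ be the hyperbolic
area between the geodesic representatives of $\gamma$ and $h(\gamma)$.
By the Gauss--Bonnet theorem this is a topological invariant, and
$h\mapsto G_{[h]}$ is a homomorphism \cite[Section 4]{CHL}. Day
\cite{Da} studied related comparisons for symplectomorphisms. Question
4.1 of \cite{CHL} asks whether $F_h$ and $G_{[h]}$ agree up to a
constant factor when $h$ is pseudo-Anosov.

They do not. If $c$ is separating, then $G_{[\tau_c]}$ is invariant
under the mapping classes supported on either side of $c$. These act on
$H_1(S;\Z)$ through a product of two symplectic groups, whose
coinvariants are zero. Hence $G$ vanishes on the Johnson kernel, where
by Theorem~\ref{thm:main} the flux can be any real algebraic class once
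the genus is large enough.

We have not tried to optimize the constant $210$, and our results do
not determine the set of fluxes in a fixed genus.

\begin{q}
Let $S$ be closed of genus $g\geq3$, and let $K\subset\R$ have degree
at most $3g-3$. Is every class in $H^1(S;K/\Z)$ the flux of a
pseudo-Anosov homeomorphism with $h_*=id$?
\end{q}

The answer is yes for $K=\Q$ by Theorem~\ref{thm:rational}, and for
$210[K:\Q]^2\leq g$ by Theorem~\ref{thm:main}.

\end{document}
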